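\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Pf}{\mathrm{P}_f}
\newcommand{\Vf}{\mathrm{V}_f}
\newcommand{\Ds}{\mathrm{D}\sigma_f}
\DeclareMathOperator{\rank}{rank}

\title[The rank bound for the Thurston pullback map]{A short proof of the rank bound for the Thurston pullback map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pulling back complex structures by a branched cover of marked spheres defines a holomorphic map of Teichm\"uller spaces. Filom bounded the rank of its derivative from below by studying the pushforward of quadratic differentials. We prove this bound by counting the zeros of one rational function, the first variation of the cover. The count treats all fibers alike and gives a stronger statement, which also contains Filom's bound on the number of marked points when the derivative vanishes. In the dynamical setting, it shows that a Thurston map of degree $d$ with constant pullback has $O(\sqrt d)$ postcritical points.
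\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary of results}
The purpose of this note is to give a short proof of Filom's lower bound \cite{Fil22} for the rank of the Thurston pullback map, the map on which the topological characterization of rational functions rests \cite{DH93}. Let $f:(S^2,A)\to(S^2,B)$ be an orientation-preserving branched cover of degree $d\geq2$. We assume throughout that it is \emph{admissible}: the sets $A$ and $B$ are finite, $|A|,|B|\geq 3$, and both $f(A)$ and the set of critical values lie in $B$. Every orientation-preserving homeomorphism $\phi:S^2\to\RS$ can be completed to a commutative diagram
\begin{equation}\label{diagram}
\xymatrixcolsep{4pc}\xymatrix{
(S^2,A)\ar[r]^{\phi'}\ar[d]_f & (\RS,\phi'(A))\ar[d]^g\\
(S^2,B)\ar[r]_{\phi} & (\RS,\phi(B))}
\end{equation}
in which $g$ is rational and $\phi'$ is a homeomorphism, unique up to postcomposition with a M\"obius transformation. The rule $[\phi]\mapsto[\phi']$ defines the \emph{Thurston pullback map} $\sigma_f:\TT(S^2,B)\to\TT(S^2,A)$.

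\begin{theorem}[{\cite[Theorem 1.1]{Fil22}}]\label{rank bound}
Let $\ell_1$ count the regular values $b\in B$ with exactly one preimage in $A$. Let $\ell_2$ count the simple critical points $c$ whose fiber $f^{-1}(f(c))$ contains no point of $A$ and no other critical point. Then for every $\tau\in\TT(S^2,B)$,
\[
\rank\Ds(\tau)\geq\min\{\ell_1+\ell_2,\,|A|-3\}.
\]
\end{theorem}

\noindent
A second theorem of Filom, originally proved by a separate argument, concerns the points where the rank is zero.

\begin{theorem}[{\cite[Theorem 1.3]{Fil22}}]\label{degree bound}
Suppose $\Ds(\tau)=0$ for some $\tau$. Then $|A|\leq d+2$. If, in addition, some fiber of $f$ misses $A$ and contains exactly $k\geq1$ critical points, all of them simple, then $|A|\leq k+2$.
\end{theorem}

Both theorems become easy once marked points and critical points are counted together. Writing $m_x$ for the local degree of $f$ at $x$, define the \emph{weight} of $b\in B$ by
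\begin{equation}\label{weight}
w(b):=|A\cap f^{-1}(b)|+\sum_{f(x)=b}(m_x-1)=d-|f^{-1}(b)-A|.
\end{equation}
Then $\ell_1+\ell_2$ is the number of points of weight one, and the two theorems are special cases of the following.

\begin{theorem}\label{weighted bound}
Let $S\subseteq B$ consist of points of positive weight, and suppose that $\sum_{b\in S}w(b)\leq|A|-3$. Then $\rank\Ds(\tau)\geq|S|$ for every $\tau\in\TT(S^2,B)$.
\end{theorem}

\noindent
The idea is to move the points of $S$ while holding the rest of $B$ fixed. If $A$ does not move to first order, then the first variation of $g$ has at least $2d+1$ zeros. Its degree is at most $2d$, so it vanishes identically, and then $S$ did not move either.

In the dynamical setting, $f$ is a \emph{Thurston map}: the union $\Pf$ of the forward orbits of its critical values is finite, and $A=B=\Pf$. Denote the set of critical values by $\Vf$. Theorem \ref{weighted bound} sharpens the estimate $|\Pf|\leq\min\{2|\Vf|,d+2\}$ of \cite[Corollary 1.4]{Fil22} as follows.

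\begin{corollary}\label{main corollary}
Let $f$ be a Thurston map of degree $d$ with $n:=|\Pf|\geq4$, and suppose $\Ds$ vanishes somewhere. Then every point of $\Pf-\Vf$ has at least $n-2$ preimages in $\Pf$, and
\[
(n-1)(n-2)\leq 2d.
\]
Moreover, $n\leq|\Vf|+1$ unless $n=4$ and $|\Vf|=2$.
\end{corollary}

\noindent
This also shortens the proof of the main application in \cite{Fil22}.

\begin{theorem}[{\cite[Theorem 1.6]{Fil22}}]\label{bicritical or cubic}
If a Thurston map $f$ with $|\Pf|\geq4$ has exactly two critical points or has degree three, then $\sigma_f$ is nonconstant.
\end{theorem}

\subsection{Outline}
In \S2 we recall the two standard facts about Teichm\"uller space that we need, and discuss earlier work. Theorem \ref{weighted bound} is proved in \S3.1. Theorems \ref{rank bound} and \ref{degree bound} follow in \S3.2, and Corollary \ref{main corollary} in \S3.3. Section 4 contains the proof of Theorem \ref{bicritical or cubic}.

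\subsection{Notation and terminology}
A critical point $x$ is \emph{simple} if $m_x=2$. Zeros are counted with multiplicity.
\begin{itemize}
\item $\TT(S^2,C)$: the Teichm\"uller space of the sphere with finite marked set $C$, where $|C|\geq3$;
\item $\mathcal{M}_{0,C}$: the space of injections $C\hookrightarrow\RS$ up to M\"obius transformations;
\item $\dot g$, $\dot x$, etc.: the derivatives at $t=0$ of families $g_t$, $x_t$, etc., where $t$ ranges over a small disk about $0\in\CC$.
\end{itemize}

\section{Preliminaries and known results}

\subsection{The Thurston pullback map}\label{families}
We use the following facts; see \cite[\S2.1 and \S3.1]{KPS16}.
\begin{itemize}
\item[(F1)] The map $\TT(S^2,C)\to\mathcal{M}_{0,C}$, $[\phi]\mapsto[\phi|_C]$, is a holomorphic covering. Thus, once the images of three points of $C$ are prescribed, the images of the others are local coordinates on $\TT(S^2,C)$.
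\item[(F2)] The pullback map of any admissible cover is holomorphic.
\end{itemize}

A well-known consequence is that the map $g$ in \eqref{diagram} varies holomorphically; we include the reason for completeness. Let $[\phi_t]$ be a holomorphic curve in $\TT(S^2,B)$, represented so that each $b_t:=\phi_t(b)$, $b\in B$, is finite and holomorphic in $t$. Complete $\phi_t$ to a diagram \eqref{diagram} with maps $\phi'_t$ and $g_t$, normalized so that $\phi'_0$ is finite on $f^{-1}(B)$ and $\phi'_t=\phi'_0$ at three chosen points of $A$. By (F1) and (F2) for the cover $f:(S^2,f^{-1}(B))\to(S^2,B)$, each $x_t:=\phi'_t(x)$, $x\in f^{-1}(B)$, is holomorphic in $t$. For distinct $b,b'\in B$, comparing zeros and poles gives
\[
\frac{g_t(z)-b_t}{g_t(z)-b'_t}
=\kappa_t\,\frac{\prod_{f(x)=b}(z-x_t)^{m_x}}{\prod_{f(x)=b'}(z-x_t)^{m_x}},
\]
and evaluating above a third point of $B$ shows that $\kappa_t$ is holomorphic. Solving for $g_t$, we get $g_t=G_t/H_t$, where $G_t$ and $H_t$ are polynomials of degree at most $d$ with coefficients holomorphic in $t$. They are coprime because $\deg g_t=d$.

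\subsection{Earlier work}
Filom works on the cotangent side, where the adjoint of $\Ds$ is the pushforward $g_*$ of quadratic differentials. The proof of Theorem \ref{rank bound} in \cite[\S3.1]{Fil22} restricts the poles of differentials in $\ker g_*$ to obtain $\ell_1$. It obtains $\ell_2$ from an asymptotic expansion over the inverse branches at a simple critical point, which forces zeros of these differentials, followed by a dimension count for their numerators. Theorem \ref{degree bound} is proved there with Cauchy determinants and the same expansion. Our count of zeros is a tangent-side counterpart of that dimension count. It needs no quadratic differentials or inverse branches, and it is the same at points of every local degree.

Counting zeros to compare rational maps is a classical device. Buff, Epstein, Koch and Pilgrim apply it to the difference of two cubic maps when computing an example of $\sigma_f$ \cite[\S4]{BEKP09}. Levin, Shen and van Strien \cite[\S2]{LSvS19} examine the first variation at the critical points to show that critical values are part of a local coordinate system, following an idea of Douady and Sentenac \cite[Appendix A]{MT00}. What we add is the observation that these devices, with the weights \eqref{weight}, give the rank bound directly.

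Two unpublished results on Thurston maps with constant pullback are reported in \cite[Remark 3.9]{Fil22}. Floyd, Parry and Saenz showed that $|\Pf|\leq|\Vf|+1$, and Parry showed that $|\Pf|=O(\sqrt d)$ for topological polynomials. Corollary \ref{main corollary} and Theorem \ref{bicritical or cubic} recover the first, and the corollary extends the second to all Thurston maps. The cubic case of Theorem \ref{bicritical or cubic} is credited in \cite{Fil22} to unpublished work of Koch, and the quadratic case is due to Saenz \cite{Sae19}.

\section{Investigating the first variation}

Since $B$ contains $f(A)$ and all critical values, the Riemann--Hurwitz formula gives
\begin{equation}\label{total}
\sum_{b\in B}w(b)=|A|+2d-2.
\end{equation}

\subsection{Proof of Theorem \ref{weighted bound}}
\begin{proof}
Write $\tau=[\phi_0]$ with $b_0:=\phi_0(b)$ finite for all $b\in B$. Let $u\in\CC^S$, and set $u_b=0$ for $b\in B-S$. By (F1), the motion $b_t=b_0+tu_b$ lifts to a holomorphic curve $[\phi_t]$ through $\tau$, whose velocity at $\tau$ is linear in $u$. It suffices to prove that if $\Ds(\tau)$ kills this velocity, then $u=0$. With $x_t$ and $g_t=G_t/H_t$ as in \S\ref{families}, the assumption says that $\dot x=0$ for all $x\in A$.

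Let $b\in B$, $x\in f^{-1}(b)$ and $m=m_x$. Taylor's formula at $x_t$ gives
\[
g_t(z)-b_t=(z-x_t)^m\,h_t(z),
\]
with $h_t(z)$ holomorphic in $(t,z)$ near $(0,x_0)$. Differentiate at $t=0$:
\[
\dot g(z)-u_b=(z-x_0)^m\,\dot h(z)-m\,\dot x\,(z-x_0)^{m-1}h_0(z).
\]
The right side vanishes at $x_0$ to order at least $m-1$, and to order at least $m$ if $x\in A$. Summing over the fiber, we find that
\begin{equation}\label{zeros}
\dot g-u_b\ \text{ has at least } w(b) \text{ zeros in } g_0^{-1}(b_0).
\end{equation}

Apply \eqref{zeros} to the points $b\notin S$, where $u_b=0$. By \eqref{total}, the number of zeros of $\dot g$ in $\CC$ is at least
\[
\sum_{b\in B-S}w(b)\geq(|A|+2d-2)-(|A|-3)=2d+1.
\]
But the numerator of $\dot g=(\dot GH_0-G_0\dot H)/H_0^2$ has degree at most $2d$. Hence $\dot g\equiv0$. For $b\in S$ we have $w(b)\geq1$, so \eqref{zeros} now says that the constant $-u_b$ has a zero. Thus $u=0$.
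\end{proof}

\subsection{Proofs of Theorems \ref{rank bound} and \ref{degree bound}}
\begin{proof}[Proof of Theorem \ref{rank bound}]
By \eqref{weight}, $w(b)=1$ exactly when the fiber over $b$ has either one point of $A$ and no critical point, or no point of $A$ and a single critical point, which is simple. So there are $\ell_1+\ell_2$ points of weight one. Apply Theorem \ref{weighted bound} to any $\min\{\ell_1+\ell_2,|A|-3\}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree bound}]
Since the rank at $\tau$ is zero, no singleton $S=\{b\}$ satisfies the hypotheses of Theorem \ref{weighted bound}. That is,
\begin{equation}\label{gap}
|A|\leq w(b)+2\quad\text{whenever } w(b)>0.
\end{equation}
Every critical value has $0<w(b)\leq d$, which gives the first assertion. The fiber in the second assertion lies over a point of weight $k$.
\end{proof}

\subsection{The dynamical corollary}
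\begin{proof}[Proof of Corollary \ref{main corollary}]
Each $p\in\Pf$ lies in $\Vf$ or in $f(\Pf)$, so $w(p)>0$, and \eqref{gap} gives $w(p)\geq n-2$. For a regular value $p$ this is the first assertion. Summing over $\Pf$ and using \eqref{total}, we get $n(n-2)\leq n+2d-2$, which is the second. Finally, if $\Pf-\Vf$ has at least two points, counting their preimages in $\Pf$ gives $2(n-2)\leq n$. Then $n=4$, and $|\Vf|=2$ because $f$ has at least two critical values.
\end{proof}

\begin{remark}
The inequality $(n-1)(n-2)\leq2d$ is an equality for $f(z)=3z^2/(2z^3+1)$, where $n=4$ and $\Ds$ vanishes at the fixed point \cite[\S4]{BEKP09}. The order of growth $n=O(\sqrt d)$ is optimal even for constant pullback maps: the examples in \cite[\S5.1, Example 2]{BEKP09} have $d=(n-1)(n-2)$ for every $n\geq4$.
\end{remark}

\section{Applications to maps with constant pullback}

Only this section needs a further known result \cite[Theorem 5.1]{KPS16}: if $\sigma_f$ is constant and $\gamma\subset S^2-B$ is a simple closed curve, then no component of $f^{-1}(\gamma)$ has two or more points of $A$ on each side. Saenz uses this criterion in degree two \cite{Sae19}, and Filom mentions curve lifting as an alternative way to finish the bicritical case \cite[\S4.2]{Fil22}.

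\begin{proof}[Proof of Theorem \ref{bicritical or cubic}]
Suppose $\sigma_f$ is constant. We shall find a closed disk $\Delta$, with boundary disjoint from $\Pf$, such that $f^{-1}(\Delta)$ is a disk containing exactly two points of $\Pf$. Then $\gamma=\partial\Delta$ contradicts the criterion.

If $f$ has two critical points, both have local degree $d$, and $|\Vf|=2$. By Corollary \ref{main corollary}, $|\Pf|=4$ and each of the two regular values in $\Pf$ has two preimages in $\Pf$. The critical values therefore have none. Choose $\Delta$ to meet $\Pf$ in one critical value and one regular value. Its preimage is a disk, since the critical value is totally ramified.

If $d=3$, the corollary again gives $|\Pf|=4$. The four weights are at least $2$ and add up to $8$ by \eqref{total}, so all equal $2$. By \eqref{weight}, each fiber over $\Pf$ has exactly one point outside $\Pf$. If some critical value is totally ramified, then it has no preimage in $\Pf$. In that case $|\Vf|\leq3$, so $\Pf$ contains a regular value, which has two preimages in $\Pf$. We choose $\Delta$ around these two values as before.

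Otherwise $f$ has four simple critical points, necessarily in different fibers. So $\Pf=\Vf$, and each critical value has exactly one preimage in $\Pf$. Join a regular base point to the four critical values by arcs that meet only at the base point. The four monodromy transpositions act transitively on three sheets, so two of them are distinct, and these two already act transitively. Let $\Delta$ be a thin neighborhood of the two corresponding arcs. Then $f^{-1}(\Delta)$ is connected and has Euler characteristic $3-2=1$. It is therefore a disk, and it contains exactly two points of $\Pf$.
\end{proof}

\end{document}
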